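\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sublemma}{}[thm]
\newcommand{\del}{\backslash}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\lc}{{\sqcap}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tY}{\mathsf{Y}}

\title{The excluded minors for pruned lattice path polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The class of pruned lattice path polymatroids is closed under minors and duality, and it contains all lattice path matroids and all lattice path polymatroids. We determine its excluded minors among all integer polymatroids, with no Boolean hypothesis and no bound on the ranks of elements. Up to duality, they come in nine types. We also remove the Boolean hypothesis from the characterization of lattice path polymatroids by Bonin, Chun, and Fife.
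\end{abstract}

\maketitle

\section{Introduction}

In this paper, a \emph{polymatroid} on a finite set $E$ is a non-decreasing submodular function $\rho:2^E\to\mathbb{Z}$ with $\rho(\emptyset)=0$. Writing $x(X)$ for $\sum_{e\in X}x_e$, its \emph{base polytope} is
$$P(\rho)=\{x\in\mathbb{R}^E : x(E)=\rho(E) \text{ and } x(X)\leq\rho(X) \text{ for all } X\subseteq E\},$$
and its \emph{bases} are the integer points of $P(\rho)$.

For a nonempty set $A\subseteq E$, let $\delta_A(X)$ be $1$ if $X$ meets $A$, and $0$ otherwise. A sum $\delta_{A_1}+\cdots+\delta_{A_k}$ is a \emph{Boolean polymatroid}. It is a \emph{lattice path polymatroid} if $E$ can be ordered, and the sets indexed, so that $A_1,\ldots,A_k$ are intervals whose left ends and whose right ends are non-decreasing. Its bases are then the nonnegative integer vectors whose partial sums lie between two given sequences. Bounding the individual coordinates as well gives a larger class, which goes back to Schweig \cite{Schweig}. We follow the formulation of Lu \cite{Lu}: $\rho$ is a \emph{pruned lattice path polymatroid} if, for some ordering $e_1,\ldots,e_n$ of $E$ and some integers $a_i,b_i,p_i,q_i$, its bases are the integer solutions of
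\begin{equation}\label{eq:plp}
x(E)=\rho(E),\qquad a_i\leq x_{e_i}\leq b_i,\qquad p_i\leq x_{e_1}+\cdots+x_{e_i}\leq q_i\qquad(1\leq i\leq n).
\end{equation}
Let $\PP$ denote this class. It contains the lattice path polymatroids, and the matroids in it are exactly the lattice path matroids.

Each of these two subclasses has an excluded-minor theorem relative to a restricted universe. Bonin \cite{Bonin} found the excluded minors for lattice path matroids among matroids. Bonin, Chun, and Fife \cite{BCF} found the set $\mathcal{E}$ of excluded minors for lattice path polymatroids among Boolean polymatroids; it consists of the Boolean cycles and eight types on three or four elements. Excluded minors for several other classes of polymatroids, with a bound on the ranks of elements, appear in \cite{BL,Young}.

We find the excluded minors for $\PP$ among all polymatroids. Up to duality there are nine types. Two of them, Boolean cycles and spikes, are given by formulas for the rank function. Each of the other seven is given by the nontrivial facets of its base polytope together with some equations between ranks. The list is exact: every polymatroid on it is minor-minimal. The proof uses neither of the two earlier theorems, since a general polymatroid has neither the spanning circuits used in \cite{Bonin} nor the supports used in \cite{BCF}. For the smaller class of lattice path polymatroids, a short separate argument, which does use \cite{BCF}, shows that the only excluded minors outside $\mathcal{E}$ are the non-Boolean polymatroids on three elements.

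Section \ref{sec:background} describes $\PP$ by means of facets and relates the facets of a polymatroid to those of its minors. Sections \ref{sec:cycles} and \ref{sec:types} present the nine types. Section \ref{sec:main} shows that there are no other excluded minors (Theorem \ref{thm:main}) and ends with the result on lattice path polymatroids (Theorem \ref{thm:lp}).

\section{Background}\label{sec:background}

We write $X+e$ for $X\cup\{e\}$, and sometimes $ab$ for $\{a,b\}$. The \emph{deletion} $\rho\del A$, also written $\rho|(E-A)$, is the restriction of $\rho$ to the subsets of $E-A$. The \emph{contraction} $\rho/A$ sends $X\subseteq E-A$ to $\rho(X\cup A)-\rho(A)$. \emph{Minors} are obtained by combining these operations.

For disjoint sets $X,Y,Z$, let
$$\lc(X,Y\mid Z)=\rho(X\cup Z)+\rho(Y\cup Z)-\rho(X\cup Y\cup Z)-\rho(Z).$$
This is nonnegative, and we write $X\perp Y\mid Z$ when it is zero. We omit $Z$ when it is empty. We use the following identity without comment:
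$$\lc(X,Y\cup Y'\mid Z)=\lc(X,Y\mid Z)+\lc(X,Y'\mid Y\cup Z).$$

A \emph{separator} is a set $X$ with $X\perp E-X$. The minimal nonempty separators are the \emph{components}; they partition $E$, and $\rho$ is \emph{connected} if it has just one. We write $u\sim v$ when $u$ and $v$ are in the same component. If $u\sim v$ in a minor of $\rho$, then $u\sim v$ in $\rho$. A nonempty set $X$ is \emph{connected} if $\rho|X$ is connected, and \emph{coconnected} if $\rho/(E-X)$ is connected. The union of two intersecting connected sets is connected, and likewise for coconnected sets. A \emph{circuit} is a minimal connected set with at least two elements.

The \emph{dual} of $\rho$ is given by $\rho^*(X)=\rho(E-X)-\rho(E)+\sum_{e\in X}\rho(e)$. Its base polytope is a translate of $-P(\rho)$, and the value of $\lc(X,Y\mid Z)$ in $\rho^*$ is that of $\lc(X,Y\mid E-(X\cup Y\cup Z))$ in $\rho$. Up to adding a modular function, which affects neither $\lc$ nor membership in $\PP$, duality is an involution that exchanges deletion and contraction.

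We need the following standard facts; see \cite[Section 3]{Fujishige}. The polytope $P(\rho)$ is integral and determines $\rho$. Its dimension is $|E|$ minus the number of components. Its face on which $x(X)=\rho(X)$ is $P(\rho|X)\times P(\rho/X)$. Thus, when $\rho$ is connected, the facets of $P(\rho)$ correspond to the sets $F$ for which $F$ is connected and $E-F$ is coconnected. We call such a set $F$ a \emph{facet} of $\rho$, and $E-F$ a \emph{cofacet}. Duality exchanges facets and cofacets. An element $e$ is \emph{contractible} if $\rho/e$ is connected, that is, if $\{e\}$ is a facet. It is \emph{deletable} if $\{e\}$ is a cofacet.

A facet or cofacet $S$ with $2\leq|S|\leq|E|-2$ is \emph{nontrivial}, and is called a \emph{side}. A \emph{tripod} is a triple of pairwise disjoint sides. Sets $F$ and $G$ \emph{cross} if $F\cap G$, $F-G$, $G-F$, and $E-(F\cup G)$ are all nonempty. A \emph{crossing pair} is a pair of facets that cross. It is \emph{narrow} if $|F\cap G|=|E-(F\cup G)|=1$, and \emph{wide} otherwise.

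The first lemma is a counterpart of the description of lattice path matroids by two chains of flats, due to Bonin and de Mier \cite{BdM}.

\begin{lemma}\label{lem:char}
The class $\PP$ is closed under minors, duality, and direct sums. A connected polymatroid is in $\PP$ if and only if it has no crossing pair and no tripod.
\end{lemma}

\begin{proof}
The matrix of (\ref{eq:plp}) is an interval matrix and so is totally unimodular. Hence $\rho\in\PP$ if and only if $P(\rho)$ is the set of real solutions of such a system. Deleting or contracting $e$ amounts to fixing $x_e$ at its least or greatest value. This preserves the form of the system, as do reflecting, translating, and concatenating systems.

Let $\rho$ be connected. A system that defines $P(\rho)$ needs an inequality for each facet, and these suffice. So $\rho\in\PP$ if and only if, in some ordering, each side is an initial or final segment. This rules out crossing pairs and tripods. Conversely, suppose that there are none, and let $X$ be a minimal side, if there are sides at all. If a side $S$ met $X$ without containing it, then, as they do not cross, $S$ or $E-S$ would be a proper subset of $X$. Thus each side contains or avoids $X$. If two sides $S,S'\supseteq X$ were incomparable, then $S\cup S'=E$, so $X,E-S,E-S'$ would be a tripod. Hence the sides containing $X$ form a chain, which gives the ordering.
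\end{proof}

In the rest of this section, $\rho$ is connected.

\begin{lemma}\label{lem:grow}
If $Z$ is connected and $K$ is a separator of $\rho/Z$, then $E-K$ is connected. In particular, each component of $\rho/Z$ is a cofacet.
\end{lemma}

\begin{proof}
If a component $Y$ of $\rho\del K$ avoided $Z$, then $Y\perp E-K-Y$ and $Y\perp K\mid E-K-Y$, so $Y$ would be a separator of $\rho$.
\end{proof}

\begin{lemma}\label{lem:lift}
If $Y$ is a component of $\rho|X$ and $Y'$ is a component of $\rho/X$, then some facet contains $Y$ and avoids $Y'$.
\end{lemma}

\begin{proof}
The set $Y'$ lies in a component of $\rho/Y$. Apply Lemma \ref{lem:grow}.
\end{proof}

We use Lemma \ref{lem:lift} in two ways. First, in any polymatroid $\sigma$, say that $X$ and $X'$ \emph{witness a crossing} if there are distinct elements $a,b,c,d$ with
$$a\sim b \text{ in } \sigma|X,\quad c\sim d \text{ in } \sigma/X,\quad a\sim c \text{ in } \sigma|X',\quad b\sim d \text{ in } \sigma/X'.$$
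These four elements lie in one component of $\sigma$, and that component has a crossing pair. So $\sigma\notin\PP$.

Second, let $\sigma=\rho/I\del J$ be connected, and let $F'$ be a facet of $\sigma$. Taking $X=I\cup F'$ gives a facet $F$ of $\rho$ with $F\cap E(\sigma)=F'$. We call $F$ a \emph{lift} of $F'$. Likewise, cofacets lift to cofacets. Crossing pairs lift to crossing pairs. If $\rho$ has no wide pair, then tripods lift to tripods: if two of the lifts met, then they would cross, with three of the four regions having at least two elements.

\begin{lemma}\label{lem:nested}
Let $H\subsetneq F$ be facets. If $Y$ is a separator of $(\rho|F)/H$, then $H\cup Y$ is a facet. Hence, if $(\rho|F)/H$ is disconnected, then some crossing pair has intersection $H$ and union $F$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:grow}, applied to $\rho|F$, shows that $H\cup Y$ is connected. Its dual, applied to $\rho/H$ and the coconnected set $E-F$, shows that $\rho/(H\cup Y)$ is connected.
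\end{proof}

We say that \emph{contracting $e$ destroys} the side $S$ if $e$ is contractible and $S-e$ is neither a facet nor a cofacet of $\rho/e$. For deletion the definition is dual. Destroying $S$ is the same as destroying $E-S$.

\begin{lemma}\label{lem:destroy}
Assume that $\rho$ has no wide pair. Let $S$ be a side and let $e\notin S$.
\begin{enumerate}
\item If contracting $e$ destroys $S$, then $S$ is not a cofacet, and each component of $\rho/(S+e)$ is a cofacet of $\rho$.
\item If deleting $e$ destroys $S$, then $S$ is not a facet, and each component of $\rho\del(S+e)$ is a facet of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality it suffices to prove (1). If $E-S$ were a facet, then $(\rho\del S)/e$ would be connected by Lemma \ref{lem:nested}, so $S$ would be a cofacet of $\rho/e$. Thus $S$ is not a cofacet, and so it is a facet.

If $S+e$ is connected, then Lemma \ref{lem:grow} applies. Otherwise $S\perp e$, so $S$ is connected in $\rho/e$, and so $\rho/(S+e)$ is disconnected. Since $\rho/S$ and $\rho/e$ are connected, each component $K'$ of $\rho/(S+e)$ has $\lc(K',e\mid S)>0$ and $\lc(K',S\mid e)>0$. Hence $K'\cup S+e$ is connected. The complement of any one component is a union of such sets, so it is connected.
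\end{proof}

\section{Boolean cycles and spikes}\label{sec:cycles}

From now on, \emph{excluded minor} refers to $\PP$ unless another class is named. Excluded minors are connected, and their duals are excluded minors.

Let $|E|=n\geq5$, and let $m$ be any nonnegative integer-valued modular function. A \emph{Boolean cycle} \cite{BCF} is a polymatroid of the form
$$\sum_{i\in\mathbb{Z}_n}w_i\,\delta_{\{i,i+1\}}+m,$$
where $E$ is identified with $\mathbb{Z}_n$ and the $w_i$ are positive integers. Next consider
\begin{equation}\label{eq:spike}
\rho(X)=\alpha\min\{|X|,1\}+\beta\min\{|X|,n-1\}+\sum_{p\in M}w_p\,\delta_p(X)+m(X),
\end{equation}
where $M$ is a set of disjoint two-element subsets of $E$, and $\alpha$, $\beta$, and the $w_p$ are positive integers. We call $\rho$ a \emph{spike} if $|M|\leq2$ or $n=6$. The simplest example consists of $n$ lines in rank $n$ that pass through one point and are otherwise placed freely.

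\begin{lemma}\label{lem:cycles}
Each Boolean cycle with $n\geq5$ is an excluded minor. A polymatroid of the form \emph{(\ref{eq:spike})} is an excluded minor if and only if it is a spike.
\end{lemma}

\begin{proof}
In a Boolean cycle, $\{1,2\}$ and $\{2,3\}$ form a crossing pair. Up to a modular function, each single-element minor is the corresponding sum over the edges of a path, and its facets are the initial and final segments of that path.

In (\ref{eq:spike}), every nonempty proper subset is a facet, so $\rho\notin\PP$. In $\rho\del e$ the second term is modular, and the nontrivial cofacets are the pairs in $M$ that avoid $e$. So $\rho\del e\in\PP$ if and only if at most two pairs in $M$ avoid $e$. The same holds for $\rho/e$, since $\rho^*$ has the form (\ref{eq:spike}) with the same $M$. This condition holds for all $e$ if and only if $|M|\leq2$ or $n=6$.
\end{proof}

\section{Excluded minors with narrow pairs or tripods}\label{sec:types}

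We write a narrow pair as $F=B+a$ and $G=C+a$, where $B,C,\{a\},\{d\}$ partition $E$. The sets $B$ and $C$ are its \emph{wings}. A \emph{tight pair} is a narrow pair for which
\begin{equation}\label{eq:tight}
\begin{aligned}
&a\perp B-e\quad\text{and}\quad d\perp B-e\mid G+e &&\text{for all } e\in B,\\
&a\perp C-e\quad\text{and}\quad d\perp C-e\mid F+e &&\text{for all } e\in C.
\end{aligned}
\end{equation}
Duality keeps the wings, exchanges $a$ and $d$, and preserves tightness. Since $\lc(a,B)$ and $\lc(d,B\mid G)$ are positive, a tight pair satisfies
\begin{equation}\label{eq:pos}
\lc(a,e\mid B-e)>0\quad\text{and}\quad\lc(d,e\mid G)>0\qquad\text{for all } e\in B,
\end{equation}
and likewise for $C$.

In the following four types, $\rho$ is connected and every crossing pair is tight. The names of the matroids in the examples are those of \cite{Bonin}.

\begin{itemize}
\item[($\tN_1$)] $|E|=4$ and there is a crossing pair. (Tightness is automatic.)
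\item[$\circ$] Example: $\delta_{\{1,2\}}+\delta_{\{2,3\}}+\delta_{\{3,4\}}+\delta_{\{1,4\}}$.
\item[($\tN_2$)] $|E|\geq5$, there is a crossing pair $B+a$, $C+a$, and the wings can be ordered so that every other nontrivial facet, or its complement, is an initial segment of $B$ or of $C$.
\item[$\circ$] Examples: the matroids $A_n$.
\item[($\tN_3$)] $E$ is the disjoint union of $\{a,b,c,d\}$ and a nonempty set $R$, and $\{a,c\}$, $\{b,d\}$, and $R+a+b$ are facets. The only other nontrivial facets allowed are
\begin{itemize}
\item[$\bullet$] if $|R|=1$, the complement of one two-element subset of $R+a+b$;
\item[$\bullet$] if $|R|=2$, the sets $R$ and $E-R$;
\item[$\bullet$] if $|R|\geq3$, the set $R$, provided that it is a circuit.
\end{itemize}
\item[$\circ$] Example: a circuit $R+a+b$ of points that spans a hyperplane, together with hyperplanes $c$ and $d$ placed freely through $a$ and $b$, respectively.
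\item[($\tN_4$)] $|E|=6$, and the nontrivial facets are three or four triples, each two of which share exactly one element.
\item[$\circ$] Examples: the rank-$3$ whirl and wheel.
\end{itemize}

\begin{lemma}\label{lem:N}
Polymatroids of types $\tN_1$--$\tN_4$ are excluded minors.
\end{lemma}

\begin{proof}
Such a polymatroid $\rho$ has a crossing pair, so $\rho\notin\PP$. Let $\sigma$ be the restriction of $\rho\del e$ or $\rho/e$ to one of its components.

Suppose that $\sigma$ has a crossing pair $F',G'$. Its lift $F,G$ is tight, and $a,d\in E(\sigma)$. Since tightness is self-dual, we may assume that $e$ was deleted. Then $F'$ is a connected subset of $F$ that properly contains $\{a\}$, so $F'=F$ by (\ref{eq:tight}). Likewise $G'=G$. This gives the contradiction $E(\sigma)=E$.

Suppose that $\sigma$ has a tripod. Then $|E|\geq7$ and the tripod lifts to $\rho$. In type $\tN_2$, each side contains the first element of $B$ or that of $C$, so there is no tripod. Thus $\rho$ has type $\tN_3$, the lift is $R,\{a,c\},\{b,d\}$, all three sides of $\sigma$ are facets, and $e\in R$. As $R$ is a circuit, $e$ was contracted. By (\ref{eq:tight}), $\{d\}$ is a separator of $\rho/\{a,c,e\}$. So $\{a,c\}$ is not a facet of $\sigma$, a contradiction.
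\end{proof}

In the remaining three types, $\rho$ is connected and has a tripod $Z_1,Z_2,Z_3$. The letters $i,j,k$ denote $1,2,3$ in some order.

\begin{itemize}
\item[($\tY_1$)] $|E|=6$, and the only sides are the sets $Z_i$ and their complements.
\item[$\circ$] Examples: $B_{2,2}$ and its dual.
\item[($\tY_2$)] Each $Z_i$ has two elements, $E$ has one further element $g$, the only sides are the sets $Z_i$ and their complements, and
\begin{itemize}
\item[$\bullet$] if $\rho/g$ is connected, then $Z_j\perp Z_k\mid Z_i+g$ for some $i$ for which $Z_i$ is not a cofacet;
\item[$\bullet$] if $\rho\del g$ is connected, then $Z_j\perp Z_k$ for some $i$ for which $Z_i$ is not a facet.
\end{itemize}
\item[$\circ$] Examples: $R_3$ and $R_4$.
\item[($\tY_3$)] $|E|\geq7$ and $E=Z_1\cup Z_2\cup Z_3$. Each $Z_i$ with three elements may contain one two-element side, called a \emph{hook}. The only sides are the sets $Z_i$, the hooks, and their complements. Whenever $|Z_i|\geq3$,
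\begin{itemize}
\item[$\bullet$] $Z_i$ is a circuit and is not a cofacet;
\item[$\bullet$] if $Z_i$ contains a hook, then the hook is not a facet, and $Z_j\perp Z_k$;
\item[$\bullet$] for each $e\in Z_i$, there is a $j\ne i$ such that $Z_j$ is not a cofacet, $Z_j$ contains no hook, and $Z_k\perp Z_i-e\mid Z_j+e$.
\end{itemize}
\item[$\circ$] Examples: $B_{n,k}$ with $n\geq3$, and $D_n$.
\end{itemize}

\begin{lemma}\label{lem:Y}
Polymatroids of types $\tY_1$--$\tY_3$ are excluded minors.
\end{lemma}

\begin{proof}
Such a polymatroid $\rho$ has a tripod, so $\rho\notin\PP$. It has no crossing pair, so neither do its connected minors. Suppose that the restriction $\sigma$ of $\rho\del e$ or $\rho/e$ to a component has a tripod $S_1,S_2,S_3$. This lifts to a tripod, so we may assume that the lift of $S_i$ is $Z_i$ or a hook in $Z_i$.

Type $\tY_1$ has too few elements for this. In type $\tY_2$, we have $\sigma=\rho/g$ or $\sigma=\rho\del g$, and the corresponding condition implies that some $Z_i$ is neither a facet nor a cofacet of $\sigma$.

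In type $\tY_3$, we have $e\in Z_i$ with $|Z_i|\geq3$. If $e$ was contracted, take $j$ as in the third condition. Then $S_j$ must be a facet of $\sigma$. However, $\sigma/S_j$ is a minor of $\rho/(Z_j+e)$ that meets both $Z_i-e$ and $Z_k$, so it is disconnected. If $e$ was deleted, then $S_i$ is not connected, since $Z_i$ is a circuit. So $S_i$ is a cofacet of $\sigma$ and is the hook $Z_i-e$. Then $E(\sigma)-S_i$ is a connected subset of $Z_j\cup Z_k$ that meets both sets, contrary to $Z_j\perp Z_k$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Until Theorem \ref{thm:main}, $\rho$ is an excluded minor on $n$ elements. We treat in turn the cases in which $\rho$ has a wide pair, has only narrow pairs, and has no crossing pair.

For a crossing pair $F,G$, let $A=F\cap G$, $B=F-G$, and $C=G-F$. For a connected set $Z\subseteq A$, let $R_Z$ be the union of the components of $(\rho|F)/Z$ that avoid $B$, and let $L_Z$ be the union of the components of $(\rho|G)/Z$ that avoid $C$.

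\begin{lemma}\label{lem:LR}
We have $A-Z=L_Z\cup R_Z$. The sets $Z$, $Z\cup R_Z$, $Z\cup L_Z$, $F-R_Z$, and $G-L_Z$ are facets.
\end{lemma}

\begin{proof}
If some element of $A-Z$ were in neither $L_Z$ nor $R_Z$, then $F-Z$ and $G-Z$ would witness a crossing in $\rho/Z$.

The set $E-A=(E-F)\cup(E-G)$ is coconnected, so it lies in one component of $\rho/Z$. Let $K$ be the union of the other components. By Lemma \ref{lem:grow}, applied to $\rho|F$, the set $F-K$ is connected. Also $(\rho\del K)/(F-K)=\rho/F$. The same holds for $G$, so $F-K$ and $G-K$ witness a crossing in $\rho\del K$. Thus $K=\emptyset$, and $Z$ is a facet. The rest follows from Lemma \ref{lem:nested}.
\end{proof}

Call the intersection of a crossing pair a \emph{meet}, and its union a \emph{join}. By Lemma \ref{lem:nested}, if $R_Z\neq\emptyset$, then $F$ is a join, and if $L_Z\ne\emptyset$, then $G$ is a join.

\begin{lemma}\label{lem:meets}
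The following statements hold.
\begin{enumerate}
\item Meets and joins are facets. A connected subset of a meet is a meet.
\item A meet with at least three elements is a join. A join that omits at least three elements is a meet.
\item If $|A|\geq2$ and $|C|=1$, then $L_z\neq\emptyset$ for some $z\in A$.
\item If $|E-(F\cup G)|\geq2$ and $|F-G|=1$, then $G$ is a meet.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $z\in A$, the set $A=(L_z+z)\cup(R_z+z)$ is connected, so it is a facet by Lemma \ref{lem:LR}. Dually, joins are facets. A connected set $Z\subseteq A$ is the meet of $F-R_Z$ and $G-L_Z$.

(2) Suppose that $|A|\geq3$ and $A$ is not a join. By Lemma \ref{lem:nested}, $(\rho|A)/z$ is connected for each $z\in A$. So one of its separators $L_z$ and $R_z$ equals $A-z$. By symmetry, we may assume that $R_z=A-z$ for two elements $z=z_1,z_2$. For these elements, $B+z$ is connected, and so is $(\rho|F)/(B+z)=(\rho|A)/z$. Thus $B+z_1$ and $B+z_2$ witness a crossing in $\rho|F$, which is impossible. The second statement is dual.

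(3) Otherwise, for each $z\in A$ we have $R_z=A-z$, so $B+z$ is connected and $A-z\perp B\mid z$. Let $\sigma=\rho|(F\cup G)$. A component $Y$ of $\sigma/(B+z)$ that avoided $C$ would satisfy $Y\perp G-Y-z\mid B+z$ and $Y\perp B\mid z$. It would then be a separator of $(\rho|G)/z$, contrary to $L_z=\emptyset$. As $|C|=1$, it follows that $\sigma/(B+z)$ is connected. So any two of the sets $B+z$ witness a crossing in the proper minor $\sigma$.

(4) Under the hypotheses of (3), $G$ is a join. This is the dual statement.
\end{proof}

The dichotomy in the next lemma resembles one in the decomposition theory of Cunningham and Edmonds \cite{CE}, although we do not use their results.

\begin{lemma}\label{lem:graph}
If $\rho$ has a wide pair, then its facets are either all nonempty proper subsets of $E$, or all nonempty proper intervals in some cyclic order on $E$.
\end{lemma}

\begin{proof}
Note that $n\geq5$. Let $\Gamma$ and $\Gamma^*$ be the graphs on $E$ whose edges are, respectively, the two-element facets and the two-element cofacets. Call a set \emph{$\Gamma$-connected} if it induces a connected subgraph of $\Gamma$. Since joins are facets, adding one edge at a time shows that each $\Gamma$-connected proper subset with at least two elements is a facet. By Lemma \ref{lem:meets}(1) and (2), a meet with at least three elements is the union of two smaller intersecting meets. So every meet is $\Gamma$-connected.

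\begin{sublemma}\label{s:big}
Both $\rho$ and $\rho^*$ have a meet with $n-3$ elements.
\end{sublemma}

One of them, say $\rho$, has a meet with at least two elements. Let $A=F\cap G$ be a largest meet. By Lemma \ref{lem:LR}, one of $F$ and $G$, say $F$, is a join. It is not a meet, so $|E-F|=2$ by Lemma \ref{lem:meets}(2). Thus $|C|=1$, so $G$ is a join by Lemma \ref{lem:meets}(3), and so $|E-G|=2$ as well. Hence $|A|=n-3$. Now $E-F$ is a two-element meet of $\rho^*$, so the same argument applies to $\rho^*$.

\begin{sublemma}\label{s:conn}
If $F,G$ is a crossing pair with $|A|=n-3$, then $F$ and $G$ are $\Gamma$-connected.
\end{sublemma}

Since $|B|=1$, Lemma \ref{lem:meets}(3) gives $z\in A$ with $R_z\neq\emptyset$. The meet $R_z+z$ is $\Gamma$-connected, so $R_z+z-w$ is $\Gamma$-connected for some $w\in R_z$. Then $F-w$ is either $F-R_z$ or the join of $F-R_z$ and $R_z+z-w$, so it is a facet. Lemma \ref{lem:meets}(4), applied to the pair $A$, $F-w$, shows that $F-w$ is a meet. Thus $F=A\cup(F-w)$ is $\Gamma$-connected. By symmetry, so is $G$.

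By \ref{s:big} and \ref{s:conn}, each of $\Gamma$ and $\Gamma^*$ has a component with at least $n-1$ vertices.

\begin{sublemma}\label{s:all}
Every nontrivial facet $H$ is $\Gamma$-connected.
\end{sublemma}

Each of the two graphs has an edge between $H$ and $E-H$. If $|E-H|\geq3$, then Lemma \ref{lem:meets}(4), applied to such an edge of $\Gamma$ and to $H$, shows that $H$ is a meet. If $|E-H|=2$, then apply \ref{s:conn} to $H$ and the complement of such an edge of $\Gamma^*$.

Now let $a$ have distinct neighbors $z,b,c$ in $\Gamma$. Lemma \ref{lem:LR}, applied to $\{a,z,b\}$, $\{a,z,c\}$, and $Z=\{z\}$, shows that $zb$ or $zc$ is an edge. By symmetry, at least two of the pairs in $\{z,b,c\}$ are edges, say $zb$ and $zc$. Then $bc$ is the meet of $\{b,a,c\}$ and $\{b,z,c\}$, so it is an edge too. Hence each component of $\Gamma$ is a path, a cycle, or a complete graph. The same holds for $\Gamma^*$.

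If $\Gamma$ had an isolated vertex, then, by \ref{s:all}, every edge of $\Gamma^*$ would contain it. The large component of $\Gamma^*$ would be a star with at least three edges, which is impossible. So $\Gamma$ is connected, and dually so is $\Gamma^*$. If $\Gamma$ were a path, then, by \ref{s:all}, $\Gamma^*$ would have only three edges and would be disconnected. So $\Gamma$ is a cycle or is complete. Each singleton is then a meet, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:wide}
If $\rho$ has a wide pair, then $\rho$ or $\rho^*$ is a Boolean cycle or a spike.
\end{lemma}

\begin{proof}
Assume first that the facets are the intervals of $\mathbb{Z}_n$. We claim that
\begin{equation}\label{eq:markov}
i\perp j\mid[i+1,j-1]\quad\text{for each interval $[i,j]$ with } 3\leq|[i,j]|\leq n-1.
\end{equation}
If $|[i,j]|\leq n-2$, apply Lemma \ref{lem:LR} to $F=[i,j]$, $G=[i+1,j+1]$, and $Z=\{j-1\}$. The facet $G-L_Z$ contains $j-1$ and $j+1$, so it contains $j$. Thus $j\in R_Z$. The facet $F-R_Z$ contains $i$ and $j-1$, so $R_Z=\{j\}$. This gives (\ref{eq:markov}). The case of $n-1$ elements is the dual of the case of three elements.

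Let $w_i=\lc(i,i+1)$ and $\tau(X)=\sum_{i\in X}\rho(i)-\sum_{\{i,i+1\}\subseteq X}w_i$. By (\ref{eq:markov}) and induction, $\rho$ and $\tau$ agree on proper intervals. Let $t=\rho(E)-\tau(E)$. Then
$$w_i-t=\lc(i,i+1\mid E-\{i,i+1\})>0.$$
Duality exchanges $w_i$ and $w_i-t$, so we may assume that $t\geq0$. For a suitable modular function $m$, the function
$$\rho'=t\,\delta_E+\sum_i(w_i-t)\,\delta_{\{i,i+1\}}+m$$
agrees with $\rho$ on $E$ and on all intervals. Since $m(i)=\rho(E)-\rho(E-i)\geq0$, it is a polymatroid. Its cofacets are intervals, so the interval inequalities define both $P(\rho)$ and $P(\rho')$. Thus $\rho=\rho'$. If $t>0$, then $\{1,2\}$ and $\{1,4\}$ witness a crossing in $\rho|\{1,2,3,4\}$. So $t=0$, and $\rho$ is a Boolean cycle.

Now assume that all nonempty proper subsets are facets. Take distinct $x,y,z$ and a nonempty set $S$ avoiding them, with $T=S\cup\{x,y,z\}\neq E$. At most one pair $uv$ in $\{x,y,z\}$ has $\lc(u,v\mid T-uv)>0$, since the complements in $T$ of two such pairs would witness a crossing in $\rho|T$. Dually, at most one has $\lc(u,v\mid S)>0$. So both numbers vanish for some pair. The difference
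\begin{equation}\label{eq:sym}
\lc(x,y\mid S)-\lc(x,y\mid S+z)
\end{equation}
is symmetric in $x,y,z$, so it is zero. As $n\geq5$, it follows that $\lc(x,y\mid S)$ has one value $w_{xy}$ for all nonempty proper subsets $S$ of $E-xy$, and that the pairs with $w_{xy}>0$ are disjoint. The symmetry of (\ref{eq:sym}) for $S=\emptyset$ and for $S=E-\{x,y,z\}$ shows that
$$\alpha=\lc(x,y)-w_{xy}\quad\text{and}\quad\beta=\lc(x,y\mid E-xy)-w_{xy}$$
do not depend on the pair. A pair with $w_{xy}=0$ shows that both are positive. The numbers $\lc(x,y\mid S)$ determine $\rho$ up to a modular function, so $\rho$ has the form (\ref{eq:spike}), with $m(e)=\rho(E)-\rho(E-e)$. By Lemma \ref{lem:cycles}, $\rho$ is a spike.
\end{proof}

We turn to narrow pairs.

\begin{lemma}\label{lem:tight}
If $\rho$ has no wide pair, then every crossing pair is tight.
\end{lemma}

\begin{proof}
Let $F=B+a$, $G=C+a$ be a crossing pair and let $e\in B$. By symmetry and duality, it suffices to show that the component $Y$ of $\rho|(F-e)$ containing $a$ is $\{a\}$. Suppose not. The set $E-F$ lies in a component of $\rho/Y$. The complement of that component is a facet between $Y$ and $F$. It crosses $G$, and the pair is narrow, so it equals $F$. Thus the nonempty set $K=F-Y$ is a separator of $\rho/Y$. Hence $(\rho\del K)/Y=\rho/F$ and
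$$\lc(d,Y-a\mid G)=\lc(d,B\mid G)-\lc(d,K\mid G\cup Y)=\lc(d,B\mid G)>0.$$
So $Y$ and $G$ witness a crossing in $\rho\del K$, a contradiction.
\end{proof}

Below we often use the following consequence of minimality.
\begin{itemize}
\item[(T)] Let $S_1,S_2,S_3$ be a tripod with $|S_i-e|\geq2$ for all $i$. If $e$ is contractible, then contracting $e$ destroys some $S_i$. If $e$ is deletable, then deleting $e$ destroys some $S_i$.
\end{itemize}

\begin{lemma}\label{lem:chain}
Assume that $\rho$ has no wide pair. Let $F=B+a$, $G=C+a$ be a crossing pair such that no facet crosses $B$. Then the sides contained in $B$ form a chain.
\end{lemma}

\begin{proof}
Let $S,S'\subseteq B$ be incomparable sides.

Suppose first that they are disjoint. The set $E-a=(E-F)\cup(E-G)$ is coconnected, so $a$ is contractible. Apply (T) to $S,S',C+d$. By Lemma \ref{lem:destroy}, contracting $a$ does not destroy the cofacet $C+d$, so we may assume that it destroys $S$. Then $S$ is a facet. As $S\perp a$, the minor $\rho/(S+a)$ is disconnected. Let $W=B-S$. For distinct $e,f\in W$, we have $e\perp a\mid B-e-f$, so
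$$\lc(e,f\mid F-e-f)=\lc(e,af\mid B-e-f)\geq\lc(e,a\mid B-e)>0$$
by (\ref{eq:pos}). Hence the components of $\rho/(S+a)$ are $W$ and $C+d$. In particular, $W$ is a cofacet.

Fix distinct $e,f\in W$. We have $W-f\perp a\mid S$ and $W-f\perp C+d\mid S+a$. If also $W-f\perp S$, then $W-f\perp E-W$, contrary to $\lc(d,e\mid G)>0$. So the component $Y$ of $\rho|(B-f)$ that contains $S$ meets $W$. By (\ref{eq:pos}), $a\sim f$ in $\rho/(B-f)$. So, by Lemma \ref{lem:lift}, some facet contains $Y$ and avoids $a$ and $f$. It forms a wide pair with $E-W$, a contradiction.

Thus $S$ and $S'$ cross. Since $|E-B|\geq3$, they are not both facets and not both cofacets. Say $S$ and $E-S'$ are facets. They form a tight pair, so $S=B'+a'$ and $S'=B'+d'$, where $B'=S\cap S'$ is one wing and $a$ is in the other. By (\ref{eq:pos}) for this pair, $\lc(d',a\mid S)>0$. By (\ref{eq:tight}) for $F,G$, it follows that $B=S+d'$. So $a\sim a'$ in $\rho/S'$ by (\ref{eq:pos}).

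If $\lc(d',B')>0$, then Lemma \ref{lem:lift} gives a facet that contains $d'$, meets $B'$, and avoids $a$ and $a'$. It does not cross $B$, so it lies in $B$ and forms a wide pair with $S$. Hence $d'\perp B'$. The tightness of the two pairs gives $d'\perp a\mid B'$ and $d'\perp E-B-a\mid S+a$. Therefore
$$\lc(d',E-d')=\lc(d',a'\mid B'+a)<\lc(a',B')+\lc(a',d'\mid B'+a)\leq\lc(a',E-a').$$
Duality preserves the hypotheses and the two outer terms, and it exchanges the roles of $a'$ and $d'$. So the reverse strict inequality also holds, a contradiction.
\end{proof}

\begin{lemma}\label{lem:narrow}
If $\rho$ has a crossing pair but no wide pair, then $\rho$ or $\rho^*$ has one of the types $\tN_1$--$\tN_4$.
\end{lemma}

\begin{proof}
All crossing pairs are tight, and we may assume that $n\geq5$. Let $F=B+a$, $G=C+a$ be a crossing pair, and let $H$ be any other nontrivial facet.

\begin{sublemma}\label{s:inside}
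If $H$ crosses neither wing, then $H$ or $E-H$ is contained in a wing.
\end{sublemma}

Otherwise $H$ is a union of two of $B$, $C$, $\{a\}$, $\{d\}$. We may assume that $|B|\geq2$. Then $B+d$ and $B\cup C$ would form wide pairs with $F$, while $C+d$ and $\{a,d\}$ would form wide pairs with $G$.

\begin{sublemma}\label{s:crosswing}
If $H$ crosses $B$, then, for some $b\in B$ and $c\in C$, either $|B|=|C|=2$ and $H=\{b,c,d\}$, or $C=\{c\}$ and $H$ is $\{b,d\}$ or $E-\{a,b\}$.
\end{sublemma}

Say that $H$ \emph{splits} a set if it meets the set without containing it. Since $H$ splits $B$, it crosses $F$ exactly when it splits $C+d$, and it crosses $G$ exactly when it splits $C+a$. At least one of these occurs, as $H$ splits $E-B$. If $H$ crosses $F$, then narrowness gives $a\notin H$ and $|H\cap B|=|(C+d)-H|=1$. If $H$ crosses $G$, then $d\in H$ and $|B-H|=|H\cap(C+a)|=1$. The three outcomes arise when $H$ crosses both, only $F$, and only $G$, respectively.

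If no facet crosses a wing, then $\rho$ has type $\tN_2$ by \ref{s:inside} and Lemma \ref{lem:chain}.

Suppose that $|B|=|C|=2$ and $H=\{b,c,d\}$ is a facet. Each two-element set is split by one of $F,G,H$. The sizes of the sets in a narrow pair add up to $n=6$, so every nontrivial facet is a triple. Any further such facet meets each of $F,G,H$ at most once. Each element is in at least one of $F,G,H$, so that facet consists of the three elements that are in only one. Thus $\rho$ has type $\tN_4$.

Up to symmetry and duality, the remaining case is that $\{a,c\}$, $\{b,d\}$, and $F=R+a+b$ are facets, where $R=E-\{a,b,c,d\}$. Distinct two-element facets are disjoint, since there is no wide pair, and the same holds for cofacets. So $\rho$ has type $\tN_3$ if $|R|=1$. Assume that $|R|\geq2$.

\begin{sublemma}\label{s:nomore}
No set $E-\{a,b'\}$ with $b'\in R+b$ is a facet.
\end{sublemma}

Suppose that one is, and take $e\in R-b'$. Its tight pair with $\{a,c\}$ gives $c\perp de$. The pair $F,\{b,d\}$ gives $b\perp ae$ and $c\perp a\mid bde$. The pair $F,\{a,c\}$ gives $d\perp b\mid ace$. Computing in $\rho/e$, we get
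\begin{align*}
\lc(b,cd)&\leq\lc(b,acd)=\lc(b,c\mid a)=\lc(c,ab)-\lc(c,a),\\
\lc(c,ab)&\leq\lc(c,abd)=\lc(c,b\mid d)\leq\lc(b,cd).
\end{align*}
So $c\perp a\mid e$ in $\rho$. With $c\perp e$, this gives $c\perp a$, but $\{a,c\}$ is connected. This proves \ref{s:nomore}.

Let $H$ be a nontrivial facet other than $\{a,c\}$, $\{b,d\}$, and $F$. By \ref{s:inside}--\ref{s:nomore}, whichever of $H$ and $E-H$ avoids $c$ and $d$ lies in $R+b$. By symmetry it lies in $R+a$, and so in $R$. This settles the case $|R|=2$.

Assume that $|R|\geq3$. By (\ref{eq:pos}), $\lc(d,e\mid ac)>0$ for all $e\in R+b$, and $\lc(c,e\mid bd)>0$ for all $e\in R+a$. So each $f\in R$ is deletable. Deleting $f$ destroys neither $\{a,c\}$ nor $\{b,d\}$, so by (T) it destroys each side $S\subseteq R$ with $|S-f|\geq2$. Taking $f\in S$ and applying Lemma \ref{lem:destroy}(2) to $E-S$ shows that no cofacet in $R$ has three or more elements.

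The set $\{a,b,c,d\}$ is connected. Otherwise $d\perp ac\mid b$, and with $d\perp R\mid abc$ from (\ref{eq:tight}) we would get $d\perp c\mid F$, although $\rho/F$ is connected. Now suppose that $S\subsetneq R$ is a side, and take $f\in R-S$. By Lemma \ref{lem:destroy}(2), the component of $\rho\del(S+f)$ that contains $\{a,b,c,d\}$ is a facet. Its complement is a cofacet in $R$ with at least three elements, a contradiction.

So $R$ is the only possible side in $R$, and it is not a cofacet. If it is a facet, then, for each $f\in R$, the components of $\rho|(R-f)$ are facets by Lemma \ref{lem:destroy}(2), and so are singletons. Then $R$ is a circuit. Thus $\rho$ has type $\tN_3$.
\end{proof}

It remains to treat excluded minors with no crossing pair. The next lemma severely limits how a contraction and a deletion can both destroy sides.

\begin{lemma}\label{lem:exchange}
Assume that $\rho$ has no crossing pair. Let $S,S',\{e\},\{f\}$ be pairwise disjoint, where contracting $e$ destroys the side $S$ and deleting $f$ destroys the side $S'$. If no facet contains $S+e$ and avoids $S'+f$, then $E=S\cup S'+e+f$.
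\end{lemma}

\begin{proof}
By Lemma \ref{lem:destroy}, $S$ and the components of $\rho\del(S'+f)$ are facets, while $S'$ and the components of $\rho/(S+e)$ are cofacets. By the hypothesis on facets, $S$ and $e$ lie in different components of the first minor, and $S'$ and $f$ lie in different components of the second.

Suppose that $R=E-(S\cup S'+e+f)$ is nonempty. Among the components of the two minors that meet $R$, let $W$ be a largest one. By duality, we may assume that $W$ is a component of $\rho/(S+e)$. Let $U$ be a component of $\rho\del(S'+f)$ that meets $W$. Then $U$ meets $R$, and $U\cup W$ does not contain $S+e$. Since $U$ and $W$ do not cross, $U\subseteq W$.

Thus $W\cap R$ is a separator of $\rho\del(S'+f)$, so $W\cap R\perp S+e$. As $W$ is a separator of $\rho/(S+e)$, we get $W\cap R\perp E-W$. So $\rho\del(W-R)$ is disconnected. This is impossible, since $W-R$ is empty or is one of the cofacets $S'$ and $\{f\}$.
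\end{proof}

\begin{lemma}\label{lem:tripod}
If $\rho$ has no crossing pair, then $\rho$ or $\rho^*$ has one of the types $\tY_1$--$\tY_3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:char}, $\rho$ has a tripod. Call two distinct elements \emph{twins} if no side contains exactly one of them. As in the proof of Lemma \ref{lem:char}, each side contains or avoids each minimal side. So the minimal sides are disjoint, and any two elements of one of them are twins.

\begin{sublemma}\label{s:twins}
If $e$ and $f$ are twins, and some tripod has $|S_i-e|\geq2$ for all $i$, then $f$ is both deletable and contractible.
\end{sublemma}

Suppose that $f$ is not deletable. By Lemma \ref{lem:lift}, some facet contains $e$ and avoids $f$, and it can only be $\{e\}$. By (T), contracting $e$ destroys a side $S$, which we may take to avoid $e$, and hence $f$. The component of $\rho/(S+e)$ that contains $f$ is a cofacet but not a side, so it is $\{f\}$. This contradiction and duality prove \ref{s:twins}.

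\begin{sublemma}\label{s:outside}
No two twins lie outside the union of a tripod.
\end{sublemma}

If $e$ and $f$ did, then, by \ref{s:twins} and (T), contracting $e$ and deleting $f$ would each destroy a member of the tripod. These members differ by Lemma \ref{lem:destroy}. This contradicts Lemma \ref{lem:exchange}.

By \ref{s:outside}, there are exactly three minimal sides $X_1,X_2,X_3$. Each side contains one or two of them. Let \emph{leg $i$} consist of the sides that contain $X_i$ and neither of the others. Every side, or its complement, is in a leg. Since sides do not cross, each leg is a chain, and the largest members $Z_1,Z_2,Z_3$ of the legs are disjoint. Let $Z_0=E-(Z_1\cup Z_2\cup Z_3)$.

Suppose that $|Z_1|=|Z_2|=|Z_3|=2$. By \ref{s:outside}, $|Z_0|\leq1$. If $Z_0=\emptyset$, then $\rho$ has type $\tY_1$. Let $Z_0=\{g\}$. If $\rho/g$ is connected, then contracting $g$ destroys some $Z_i$. By Lemma \ref{lem:destroy}, $Z_i$ is not a cofacet, and each component of $\rho/(Z_i+g)$ is a cofacet and so lies in $Z_j$ or $Z_k$. With the dual statement, this shows that $\rho$ has type $\tY_2$.

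Now suppose that some leg has a \emph{large} member, meaning one with at least three elements. For each such leg $i$, all elements of $X_i$ are deletable and contractible by \ref{s:twins}.

\begin{sublemma}\label{s:leg}
Let $S$ be a large facet in leg $i$, and let $e\in S$ be contractible. For some $j\neq i$, contracting $e$ destroys every member of leg $j$. In particular, leg $j$ has no cofacets.
\end{sublemma}

Indeed, contracting $e$ does not destroy the cofacet $E-S$, so this follows from (T) and Lemma \ref{lem:destroy}.

The legs cannot have both a large facet and a large cofacet. If these were in the same leg $i$, then \ref{s:leg} and its dual, applied to two elements of $X_i$, would contradict Lemma \ref{lem:exchange}. If they were in different legs, then, by \ref{s:leg} and its dual, the third leg would have neither facets nor cofacets. By duality, we may assume that all large members of legs are facets and are not cofacets.

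Let $|Z_i|\geq3$ and $e\in X_i$. Take $j$ as in \ref{s:leg}, and let $k$ be the third index. Let $g\in(Z_0\cup Z_i)-e$. Each side that avoids $X_j+e$ is in leg $k$, and so avoids $g$. Hence the component of $\rho/(X_j+e)$ containing $g$, which is a cofacet, is $\{g\}$. So $g$ is deletable. Deleting $g$ does not destroy the facet $X_j$. Nor does it destroy $X_k$, by Lemma \ref{lem:exchange}: no facet contains $X_j+e$ and avoids $X_k+g$, and $Z_i\nsubseteq\{e,g\}$. So, by (T),
\begin{equation}\label{eq:own}
\text{deleting $g$ destroys each $S$ in leg $i$ with } |S-g|\geq2.
\end{equation}

We apply Lemma \ref{lem:destroy}(2) to (\ref{eq:own}). Taking $S$ to be the facet $Z_i$ shows that $g\in Z_i$, so $Z_0=\emptyset$. It also shows that the components of $\rho|(Z_i-g)$ are facets. If $S\neq Z_i$ is in leg $i$, then taking $g\in Z_i-S$ shows that $S$ is not a facet, so $|S|=2$ and $S=X_i$. Thus no nontrivial facet is a proper subset of $Z_i$, and the components of $\rho|(Z_i-g)$ are singleton facets. Varying $e$ in $X_i$ gives this for all $g\in Z_i$. So $Z_i$ is a circuit, and all of its elements are contractible.

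Suppose that $X_i\neq Z_i$, and take $g\in Z_i-X_i$. Deleting $g$ destroys $X_i$. A second element of $Z_i-X_i$ would be a twin of $g$, and contracting it would destroy another minimal side by \ref{s:leg}, contrary to Lemma \ref{lem:exchange}. So $Z_i=X_i+g$, and $X_i$ is a hook. The components of $\rho\del Z_i$ are then facets. As $E-Z_i$ is not a facet, each of them lies in $Z_j$ or $Z_k$. Thus $Z_j\perp Z_k$.

Finally, let $e$ be any element of $Z_i$, with $j$ as in \ref{s:leg} and $k$ the third index. Then $Z_j$ is not a cofacet and contains no hook. Each component of $\rho/(Z_j+e)$ is a cofacet. A side that avoids $Z_j$ and meets both $Z_i$ and $Z_k$ must be $E-Z_j$, which contains $e$. So each of these components lies in $Z_i$ or $Z_k$, and $Z_k\perp Z_i-e\mid Z_j+e$. Thus $\rho$ has type $\tY_3$.
\end{proof}

The main result is now at hand.

\begin{thm}\label{thm:main}
A polymatroid $\rho$ is an excluded minor for the class of pruned lattice path polymatroids if and only if $\rho$ or $\rho^*$ is a Boolean cycle with at least five elements, a spike, or a polymatroid of type $\tN_1$, $\tN_2$, $\tN_3$, $\tN_4$, $\tY_1$, $\tY_2$, or $\tY_3$. Hence a polymatroid is a pruned lattice path polymatroid if and only if it has no such minor.
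\end{thm}

\begin{proof}
These polymatroids are excluded minors by Lemmas \ref{lem:cycles}, \ref{lem:N}, and \ref{lem:Y}, and duality. There are no others by Lemmas \ref{lem:wide}, \ref{lem:narrow}, and \ref{lem:tripod}.
\end{proof}

We close by returning to lattice path polymatroids. Here we use two published results. Bonin, Chun, and Fife \cite{BCF} list the set $\mathcal{E}$ of Boolean excluded minors for this class: the Boolean cycles on three or more elements, and their types $T_1$--$T_4$ and $F_1$--$F_4$. Mat\'u\v{s} \cite[Theorem 3]{Matus} showed, in the formulation of \cite[Theorem 2.3]{BCF}, that each excluded minor for Boolean polymatroids has the form
\begin{equation}\label{eq:matus}
-c_E\,\delta_E+\sum_{\emptyset\neq X\subsetneq E}c_X\,\delta_X,
\end{equation}
where $|E|\geq3$, all $c_X$ are nonnegative, and $c_{E-e}\geq c_E>0$ for all $e\in E$.

\begin{thm}\label{thm:lp}
Among all polymatroids, the excluded minors for the class of lattice path polymatroids are the members of $\mathcal{E}$ and the polymatroids on three elements $e,f,g$ with $\lc(e,f)<\lc(e,f\mid g)$.
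\end{thm}

\begin{proof}
By inclusion-exclusion, each polymatroid is a unique linear combination of the functions $\delta_X$. On $\{e,f,g\}$, the only coefficient that can be negative is that of $\delta_{\{e,f,g\}}$, which is $\lc(e,f)-\lc(e,f\mid g)$. So the three-element polymatroids in the statement are the non-Boolean ones. They are excluded minors, since all polymatroids on two elements are lattice path polymatroids.

Any non-Boolean excluded minor $\rho$ has only Boolean proper minors, so it has the form (\ref{eq:matus}). Suppose that $|E|\geq4$, and let $T$ be a three-element subset of $E$. For each $e\in T$, the coefficient of $\delta_{T-e}$ in $\rho|T$ is at least $c_{E-e}>0$. No ordering of $T$ makes all three pairs intervals. So the proper minor $\rho|T$ is not a lattice path polymatroid, a contradiction.
\end{proof}

\end{document}
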